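\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb R}
\def\tr{\operatorname{tr}}
\def\div{\operatorname{div}}
\def\m{\mathfrak m}
\def\cH{\mathcal H}
\def\cR{\mathcal R}
\def\eps{\varepsilon}

\title{Existence and Monotonicity for Spacetime Inverse Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirsch's double-null systems on initial data sets form a family indexed by $a\in[0,1]$ which ends in a spacetime inverse mean curvature flow. We solve the whole family without symmetry or smallness assumptions, in $C^{1,\alpha}$ for $a<1$ and weakly for $a=1$. We extend the Hawking mass monotonicity formula across critical points and jumps and, for regular solutions, to surfaces which are not level sets.
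\end{abstract}

\section{Introduction}

The proof of the Riemannian Penrose inequality by G.~Huisken and T.~Ilmanen \cite{HI} has two ingredients: Geroch's monotonicity of the Hawking mass under inverse mean curvature flow (IMCF), and a weak existence theory. When $k\neq0$ it has been hard to have both at once. The flows of \cite{BHMS,Fr} are monotone but lack a general existence theory. Those of \cite{HW,Moore} have weak solutions but no monotone mass. C.~Dong \cite{Dong1,Dong2} obtained both for a different flow, when $k$ is pure trace or satisfies a $2$-convexity condition.

S.~Hirsch \cite{Hirsch} proposed a family of systems for two functions $u,v$ modelled on the null coordinates $r\pm t$. He proved monotonicity for classical solutions which have no critical points and are constant on both boundary components. He proved existence for $a=0$, and for $a=1$ in spherical symmetry. We treat the whole range.

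\begin{theorem}\label{T:intro}
Let $(M^3,g,k)$ be a compact initial data set with boundary $\partial_-M\sqcup\partial_+M$. Hirsch's system has a solution for every $a\in[0,1]$. For $a<1$ it is $C^{1,\alpha}$ and takes prescribed boundary values, and for $a=1$ it is a weak solution with relaxed boundary values. These solutions satisfy
\begin{equation}\label{mono}
\m(S_2)-\m(S_1)\ge\frac1{16\pi}\int_D\big(\mu(|\nabla u|+|\nabla v|)+\langle J,\nabla u-\nabla v\rangle\big)
\end{equation}
for the domains $D$, $\partial D=S_1\sqcup S_2$, described in Theorems \ref{T:mono} and \ref{T:weak}. Nothing is assumed about the solution in the interior of $D$.
\end{theorem}

Here $2\mu=R+(\tr k)^2-|k|^2$ and $J=\div(k-(\tr k)g)$, and $\m$ is the Hawking-type mass \eqref{mass}. The right side of \eqref{mono} is non-negative under the dominant energy condition (DEC) $\mu\ge|J|$.

\subsection{Statement of results}
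Throughout, $M$ is smooth, compact, connected and oriented, and $\partial_\pm M\ne\emptyset$. We fix constants $0<c_-<c_+$ and $0<d_-<d_+$ and put $s_\pm=c_\pm+d_\pm$. For positive functions $u,v$ let
\[
s=u+v,\quad X=|\nabla u|,\quad Y=|\nabla v|,\quad \nu_u=\frac{\nabla u}X,\quad\nu_v=\frac{\nabla v}Y,\quad \gamma=\langle\nu_u,\nu_v\rangle,\quad N=XY(1+\gamma),
\]
\[
\cH_u=\nabla^2u+Xk+T,\qquad \cH_v=\nabla^2v-Yk+T,\qquad T=\frac{du\otimes dv+dv\otimes du-Ng}s .
\]
Hirsch's system is
\begin{equation}\label{system}
\tr\cH_u=a\,\cH_u(\nu_u,\nu_u),\qquad \tr\cH_v=a\,\cH_v(\nu_v,\nu_v).
\end{equation}
It is symmetric under $(u,v,k)\mapsto(v,u,-k)$, and we often write only the statement for $u$. For $a=1$ it is \emph{spacetime IMCF},
\begin{equation}\label{imcf}
\theta_+X=\theta_-Y=2N/s,
\end{equation}
where $\theta_\pm=H\pm\tr_\Sigma k$ are taken on the level sets of $u$ and $v$ respectively. For $a<1$ and $p=2-a$, its divergence form is
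\begin{equation}\label{pform}
\div(X^{p-2}\nabla u)=X^{p-1}\Big(\frac Ys\big(3-a+(1+a)\gamma\big)-\tr k+a\,k(\nu_u,\nu_u)\Big).
\end{equation}

A closed surface $S$ with unit normal $n$ is \emph{admissible} if $\alpha_u=X+\partial_nu$ and $\alpha_v=Y+\partial_nv$ are positive on $S$. If $K$ and $H$ are its Gaussian and mean curvature, we define
\begin{equation}\label{mass}
\begin{split}
\m(S)=\frac1{16\pi}\int_S\Big(&sK-H(X+Y)+(k-(\tr k)g)(\nabla u-\nabla v,n)+\frac2s(X\partial_nv+Y\partial_nu)\\
&+\langle\nabla^Su,\nabla^S\log\alpha_u\rangle+\langle\nabla^Sv,\nabla^S\log\alpha_v\rangle\Big).
\end{split}
\end{equation}
If $a=1$ and $S$ is a sphere on which $u$ and $v$ are constant, then with $r=s/2$
\begin{equation}\label{hawking}
\m(S)=\frac r2\Big(1-\frac1{16\pi}\int_S\theta_+\theta_-\Big).
\end{equation}
This is the Hawking mass under the normalization $4\pi r^2=|S|$ assumed in \cite{Hirsch}.

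A \emph{shell} is a compact connected smooth domain $D\subset M$ with $\partial D=S_1\sqcup S_2$, $S_i\neq\emptyset$ and $H_2(D,S_2;\R)=0$. An annulus is an example. The normal $n$ points into $D$ on $S_1$ and out of $D$ on $S_2$.

\begin{theorem}\label{T:mono}
Inequality \eqref{mono} holds on every shell $D$ with admissible boundary if either
\begin{enumerate}
\item[(i)] $a\in[0,1]$ and $(u,v)$ is a positive $C^2$ solution of \eqref{system} on $D$ without critical points, or
\item[(ii)] $a\in[0,1)$ and $(u,v)$ is the solution given by Theorem \ref{T:PDE}.
\end{enumerate}
\end{theorem}

Neither function has to be constant on $S_1$ or $S_2$.

\begin{theorem}\label{T:PDE}
For every $a\in[0,1)$ there are $u,v\in C^{1,\alpha}(M)$ with $u=c_\pm$ and $v=d_\pm$ on $\partial_\pm M$ which solve \eqref{pform} and its counterpart for $v$ weakly. They are smooth where $XY\ne0$. The surfaces $\partial_\pm M$ are admissible, with $n$ pointing inward on $\partial_-M$ and outward on $\partial_+M$.
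\end{theorem}

For $a=1$ we work in $BV$. If $z$ is a bounded vector field whose divergence is a measure, and $f\in BV\cap L^\infty$ has approximate lower limit $f^-$, put $(z,Df)=\div(fz)-f^-\div z$. By \cite{CDM} this is a measure, its absolutely continuous part is $\langle z,\nabla f\rangle$, and
\begin{equation}\label{pairing}
|(z,Df)|\le\|z\|_\infty|Df|.
\end{equation}
The level sets of $f$ have \emph{weak mean curvature} $H$ if $\int\div^\top\!\xi\,d|Df|=\int H\langle\xi,dDf\rangle$ for all test fields $\xi$, where $\div^\top$ is the divergence along the plane orthogonal to $Df/|Df|$.

\begin{definition}
A pair $u,v\in BV(M)\cap L^\infty(M)$ with $\inf s>0$ is a \emph{weak spacetime IMCF} if there are vector fields $z_\pm$ with $|z_\pm|\le1$ such that the following hold in the interior of $M$, together with their counterparts for $(v,u,z_-,-k)$.
\begin{enumerate}
\item[(W1)] $-2|k|\,dV\le\div z_+\le2|k|\,dV+C|Dv|$ for some constant $C$, and $(z_+,Du)=|Du|$.
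\item[(W2)] Almost everywhere on $\{\nabla u\ne0\}$, the density of $\div z_+$ is
\[
\tfrac2s\big(|\nabla v|+\langle z_+,\nabla v\rangle\big)-\tr k+k(z_+,z_+).
\]
\item[(W3)] The level sets of $u$ have weak mean curvature in $L^2_{\rm loc}(|Du|)$. Moreover $\theta_+|Du|=\theta_-|Dv|\ge0$, and $\theta_+Du+\theta_-Dv$ is absolutely continuous.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T:weak}
Along a sequence $a_j\to1$, solutions from Theorem \ref{T:PDE} converge in $L^1$ to a weak spacetime IMCF $(u,v)$ with $c_-\le u\le c_+$ and $d_-\le v\le d_+$. Its traces satisfy
\begin{equation}\label{bc}
\min(u-c_-,v-d_-)=0\ \text{ a.e.\ on }\partial_-M,\qquad \int_{\partial_+M}(s_+-s)\le C\Big(|\partial_-M|+\int_M|k|\Big),
\end{equation}
where $C$ depends only on $c_\pm,d_\pm$.

Let $D$ be a shell bounded by two spheres $S_1,S_2$ in the interior of $M$. Suppose that $u,v$ are $C^2$ near each $S_i$ and constant on it, with positive normal derivatives. Then \eqref{mono} holds for the mass \eqref{hawking}, with the gradients understood as measures.
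\end{theorem}

The last assertion is the main theorem of \cite{Hirsch} with all regularity between the two spheres removed. There are three limitations. For the weak flow we prove monotonicity only between such common level spheres, whereas Theorem \ref{T:mono} allows all admissible surfaces. We do not address uniqueness. Finally, $r$ need not be the area radius, so our results do not imply the spacetime Penrose inequality. A proof of that inequality was recently announced in \cite{OpenAI}, and we do not use it.

The divergence identity we start from is Hirsch's. It builds on D.~Stern's identity \cite{Stern} and on the Riemannian formulas of \cite{AMO,AMMO}. Boundary terms related to \eqref{mass} appear in \cite{AKY}. For $k=0$ and $u=v$, the limit $p\to1$ is due to R.~Moser \cite{Moser}, curvature bounds along it were obtained in \cite{BPP}, and bounded domains and $BV$ formulations were studied in \cite{MS,Xu}. Moser's argument rests on a gradient estimate which we do not have for the system. We replace it by an interior $L^2$ curvature estimate which is uniform in $a$ and holds for arbitrary $k$.

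\subsection{Organization of the paper}
Section \ref{S:mot} explains the mass and the weak formulation. Section \ref{S:mono} proves the monotonicity formula and the curvature estimate for a regularized system. Section \ref{S:PDE} proves Theorems \ref{T:PDE} and \ref{T:mono}, and Section \ref{S:weak} proves Theorem \ref{T:weak}.

\section{Motivating the mass and the weak formulation}\label{S:mot}

\subsection{A monotone quantity for each foliation}
Let $(u,v)$ be a smooth solution of \eqref{imcf} without critical points, and let $S$ be a level set of $u$ with $n=\nu_u$. Then $\alpha_v=s\theta_+/2$, so $S$ is admissible exactly when $\theta_+>0$. In \eqref{mass} the terms containing $X$ cancel. Since $\alpha_v(Y-\partial_nv)=|\nabla^Ss|^2$, we have
\[
HY-(\tr_Sk)\,\partial_nv=\tfrac14s\,\theta_+\theta_-+|\nabla^Ss|^2/s,
\]
where both expansions now refer to $S$. An integration by parts gives
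\[
\m(S)=\frac1{8\pi}\int_Sr\rho,\qquad \rho=K-\frac14\theta_+\theta_-+\div_S\big(k(n,\cdot)-d\log\theta_+\big).
\]
The function $\rho$ is the flux function which H.~Roesch \cite{Roesch} introduced for null cones. If $r$ is constant on a sphere $S$, we recover \eqref{hawking}. By Theorem \ref{T:mono}, the DEC makes $\int_S r\rho$ non-decreasing along the level sets of $u$ with $\theta_+>0$. The same holds for $v$ by symmetry. So each of the two foliations carries its own Geroch-type formula.

\subsection{Weak solutions and their boundary values}
A $C^2$ pair without critical points satisfies (W1)--(W3) exactly when it solves \eqref{imcf}. If $k=0$ and $u=v$ is locally Lipschitz, then (W1) and (W2) give $\div z_+=2X/u$ and $\langle z_+,\nabla u\rangle=X$. Hence $2\log u$ is a weak IMCF in the sense of \cite{HI}. By (W3), the singular part of $Du$ has $\theta_+=0$, except possibly where $Dv$ has a singular part of the opposite orientation.

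The Dirichlet condition has to be relaxed at $a=1$. If $k=0$, then \eqref{imcf} implies $\div(s^{-2}(\nu_u+\nu_v))=0$, as observed in \cite{Hirsch}. So a classical solution without critical points can take the boundary values only if $|\partial_+M|/|\partial_-M|=(s_+/s_-)^2$. It is also natural that \eqref{bc} imposes a single equation on $\partial_-M$. Indeed, linearizing \eqref{imcf} at $u=v=r$ in $\R^3$ gives $2r\partial_r\phi=\Delta_{S^2}\phi+2\phi$ for the variation of $u+v$, but the backward heat equation $2r\partial_r\phi=-\Delta_{S^2}\phi$ for the variation of $u-v$.

The second condition in \eqref{bc} prevents the limit from being trivial. Let $M$ be the region between a fixed surface and a large coordinate sphere in an asymptotically flat end with $|k|=O(|x|^{-1-\delta})$. Then $(u,v)$ is close to $(c_+,d_+)$ on all but a small fraction of $\partial_+M$. On the other hand, at almost every point of $\partial_-M$ one of the two functions takes its initial value.

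\section{Proof of the monotonicity formula}\label{S:mono}

\subsection{The regularized system}
Let $a<1$ and $\eps\in(0,1]$. In the first equation of \eqref{system} we replace $a$ by $a_u=aX^2/(X^2+\eps^2)$, and we treat the second equation likewise. This gives
\begin{equation}\label{reg}
\Delta u-a_u\nabla^2u(\nu_u,\nu_u)=\frac{XY}s\big(2(1+\gamma)+(1-a_u)(1-\gamma)\big)-X\big(\tr k-a_uk(\nu_u,\nu_u)\big).
\end{equation}
An \emph{$\eps$-solution} is a $C^{2,\beta}(M)$ solution of this system with the boundary values $c_\pm,d_\pm$. We construct $\eps$-solutions in Section \ref{S:PDE}.

The right side of \eqref{reg} is $O(X)$ and is locally Lipschitz in $(\nabla u,\nabla v)$. Hence $u$ has no interior local extrema and lies in $W^{3,q}_{\rm loc}$ for all $q<\infty$. By the Morse--Sard theorem for $W^{3,q}$ functions with $q>3$ \cite{Figalli}, almost every level set is a closed $C^2$ surface.

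Let $A_u$ and $K_u$ be the second fundamental form and Gaussian curvature of the level sets, and let $\top$ denote tangential parts. The tangential trace and the mixed part of $\cH_u$ are
\[
E_u=X\theta_+-2N/s,\qquad \Pi_u=s^{-1}\nabla^\top(sX)+Xk(\nu_u,\cdot)^\top .
\]
The equation says that $E_u=-(1-a_u)\cH_u(\nu_u,\nu_u)$. Denoting trace-free tangential parts by a circle, we obtain
\begin{equation}\label{Q}
Q_u:=\frac{|\cH_u|^2-(\tr\cH_u)^2}{2X}\ge\frac X2|\mathring A_u+\mathring k|^2+\frac{|\Pi_u|^2}X+\frac{E_u^2}{2(1-a_u)X}.
\end{equation}
Let $B_u=\nabla X-\Delta u\,\nu_u$. All these quantities are set to zero at critical points of $u$. Define
\begin{equation}\label{Z}
\begin{split}
Z&=B_u+B_v+(k-(\tr k)g)(\nabla u-\nabla v,\cdot)+\tfrac2s(X\nabla v+Y\nabla u)\\
&=\Pi_u+\Pi_v-\tfrac12(X\theta_++E_u)\nu_u-\tfrac12(Y\theta_-+E_v)\nu_v .
\end{split}
\end{equation}
The second line follows from $B_u=\nabla^\top X-XH\nu_u$ and $\nabla^\top v=Y(\nu_v-\gamma\nu_u)$. Let $\mathcal M$ be the integrand in \eqref{mono}.

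\begin{proposition}\label{P:div}
For an $\eps$-solution, $Q_u$ and $X|A_u|^2$ are locally integrable in the interior of $M$, and in the sense of distributions
\begin{equation}\label{divZ}
\div Z\ge Q_u+Q_v+\mathcal M-K_uX-K_vY.
\end{equation}
For a $C^2$ solution of \eqref{system} without critical points, \eqref{divZ} holds with equality and $Q_u,Q_v\ge0$.
\end{proposition}

\begin{proof}
Put $q(B,B')=\langle B,B'\rangle-\tr B\tr B'$ for symmetric tensors. On $\{X\ne0\}$ the Bochner and Gauss equations give Stern's identity
\begin{equation}\label{stern}
\div B_u=\frac{q(\nabla^2u,\nabla^2u)}{2X}+\Big(\frac R2-K_u\Big)X.
\end{equation}
For $C^2$ functions it holds distributionally, by smoothing. We claim that for an $\eps$-solution it holds across the critical set with $\ge$ in place of $=$.

With $X_\delta=(X^2+\delta^2)^{1/2}$, Bochner's formula gives $\Delta X_\delta\ge X^2|A_u|^2/X_\delta-|\nabla\Delta u|-CX$. So $X|A_u|^2$, and hence $K_uX$, is locally integrable. Since $\Delta u=a_u\nabla^2u(\nu_u,\nu_u)+O(X)$, both $q(\nabla^2u,\nabla^2u)$ and $\langle B_u,\nabla X\rangle$ are at least $-CX$. Test \eqref{stern} with $\psi\chi(X/\delta)$, where $\psi\ge0$ and $\chi$ is non-decreasing with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The term containing $\chi'$ has the favorable sign up to an error $C|\{0<X<2\delta\}|$, which tends to $0$. Fatou's lemma proves the claim and the integrability of $Q_u$.

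The rest is the computation of \cite{Hirsch}. Using $T-(\tr T)g=(2XYg+du\otimes dv+dv\otimes du)/s$, we find
\[
Q_u=\frac{q(\nabla^2u,\nabla^2u)}{2X}+q(\nabla^2u,k)+\frac X2q(k,k)+q(k,T)+\frac2s\big(Y\Delta u+\langle\nabla X,\nabla v\rangle\big)-\frac{2YN}{s^2}.
\]
Every term vanishes almost everywhere on $\{X=0\}$. Add the same formula for $v$. The terms $\pm q(k,T)$ cancel, and the last two terms add up to $2\div((X\nabla v+Y\nabla u)/s)$. We conclude with $R=2\mu+q(k,k)$ and $\div((k-(\tr k)g)(\nabla u,\cdot))=\langle J,\nabla u\rangle+q(\nabla^2u,k)$.
\end{proof}

\subsection{Gauss--Bonnet on a shell}

\begin{lemma}\label{L:top}
Let a surface $\Sigma$, transverse to $\partial D$, divide a shell $D$ into compact pieces $D_+$ and $D_-$. Suppose that every component of $D_+$ meets $S_2$ and every component of $D_-$ meets $S_1$. Then $\chi(\Sigma)\le\chi(D_+\cap S_2)-\chi(D_+\cap S_1)$.
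\end{lemma}

\begin{proof}
Since $\chi(\partial D_+)=2\chi(D_+)$, the claim is equivalent to $\chi(D_+,D_+\cap S_2)\le0$. The group $H_0$ of this pair vanishes by assumption. Its group $H_2$ equals $H_2(D_+\cup S_2,S_2)$, which lies in the exact sequence
\[
H_3(D,D_+\cup S_2)\to H_2(D_+\cup S_2,S_2)\to H_2(D,S_2)=0.
\]
By excision and Lefschetz duality the first group is $H^0(D_-,D_-\cap S_1)=0$. So only odd degrees contribute.
\end{proof}

\begin{proposition}\label{P:mono}
Inequality \eqref{mono} holds on shells with admissible boundary, both for $\eps$-solutions and in case (i) of Theorem \ref{T:mono}.
\end{proposition}

\begin{proof}
The field $Z$ is continuous near $\partial D$, so \eqref{divZ} gives
\begin{equation}\label{int}
\int_D\mathcal M\le\Big(\int_{S_2}-\int_{S_1}\Big)\langle Z,n\rangle+\int_D(K_uX+K_vY).
\end{equation}
For almost every $\sigma>0$ we may apply Lemma \ref{L:top} to $D_+=D\cap\{u\ge\sigma\}$. Indeed, $u$ has no interior extrema. At a local maximum of $u|_D$ on $S_1$, or a local minimum on $S_2$, we would have $\alpha_u=0$.

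On $S=S_i$ write $\nu_u=\cos\vartheta\,n+\sin\vartheta\,e$ with $\vartheta\in[0,\pi)$ and $e=\nabla^Su/|\nabla^Su|$. Let $\tau$ be the unit tangent of the curve $S\cap\{u=\sigma\}$, let $A=\nabla n$, and let subscripts on $u$ denote components of $\nabla^2u$. The geodesic curvature of the curve as the boundary of $S\cap D_+$ is $\kappa=\langle\nabla_\tau\tau,e\rangle$. As the boundary of $D\cap\{u=\sigma\}$, its geodesic curvature is $\kappa_g=\sin\vartheta\,A_{\tau\tau}+\cos\vartheta\,\kappa$ on $S_2$ and $-\kappa_g$ on $S_1$. Since $u_{\tau\tau}=X(\cos\vartheta\,A_{\tau\tau}-\sin\vartheta\,\kappa)$,
\[
|\nabla^Su|(\kappa-\kappa_g)=-(1-\cos\vartheta)(u_{\tau\tau}+XA_{\tau\tau}).
\]
Apply Gauss--Bonnet to the three surfaces in Lemma \ref{L:top} and integrate over $\sigma\in(0,\infty)$. The co-area formula gives
\begin{equation}\label{GB}
\int_DK_uX\le\Big(\int_{S_2}-\int_{S_1}\Big)\big(uK-(1-\cos\vartheta)(u_{\tau\tau}+XA_{\tau\tau})\big).
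\end{equation}
Next we have
\begin{gather*}
\langle B_u,n\rangle=\sin\vartheta\,u_{en}-\cos\vartheta\,(u_{ee}+u_{\tau\tau}),\qquad u_{ee}+u_{\tau\tau}=\Delta_Su+HX\cos\vartheta,\\
\langle\nabla^Su,\nabla^S\log\alpha_u\rangle=\sin\vartheta\,u_{en}+(1-\cos\vartheta)(u_{ee}+XA_{ee}).
\end{gather*}
Therefore
\[
\langle B_u,n\rangle-(1-\cos\vartheta)(u_{\tau\tau}+XA_{\tau\tau})=\langle\nabla^Su,\nabla^S\log\alpha_u\rangle-HX-\Delta_Su,
\]
and this also holds where $\vartheta=0$. Insert this identity, \eqref{GB} and their counterparts for $v$ into \eqref{int}. The right side becomes $16\pi(\m(S_2)-\m(S_1))$.
\end{proof}

\subsection{An interior curvature estimate}
We now localize the Gauss--Bonnet term, in the spirit of \cite{Ilmanen}. Let $\Sigma$ be a closed $C^2$ surface with second fundamental form $A$. Let $\psi$ be a smooth function whose level sets $\{\psi=t\}$, $t\in I$, are compact subsets of a small coordinate ball. For almost every $t\in I$, the set $\Gamma_t=\Sigma\cap\{\psi=t\}$ consists of $\#\Gamma_t$ closed curves. Their curvature vector $\vec\kappa$ satisfies $|\langle\vec\kappa,\nu\rangle|\le|A|$ and $|\langle\vec\kappa,\nabla\psi\rangle|\le|\nabla^2\psi|$. Hence $|\nabla^\top\psi||\vec\kappa|\le2|\nabla\psi||A|+|\nabla^2\psi|$. Fenchel's theorem in coordinates gives $\#\Gamma_t\le C\int_{\Gamma_t}(1+|\vec\kappa|)$. By the co-area formula,
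\begin{equation}\label{curves}
\int_I\Big(\#\Gamma_t+\int_{\Gamma_t}|\vec\kappa|\Big)dt\le C\int_{\Sigma\cap\{\psi\in I\}}\big(|\nabla\psi|(1+|A|)+|\nabla^2\psi|\big).
\end{equation}

\begin{proposition}\label{P:curv}
For every compact set $U$ in the interior of $M$ there is a constant $C$, independent of $a$ and $\eps$, such that every $\eps$-solution satisfies
\[
\int_U\Big(Q_u+X|A_u|^2+X|\nabla^\top\log(sX)|^2+\frac{N^2}X\Big)\le C\int_M(X+Y).
\]
\end{proposition}

\begin{proof}
By \eqref{Q} the last two terms are at most $C(Q_u+X|A_u|^2+X)$. Let $\eta\ge0$ be a smooth cutoff supported in a small interior ball, and put
\[
\mathcal I=\int\eta^2\big(Q_u+Q_v+X|A_u|^2+Y|A_v|^2\big)<\infty.
\]
The Gauss equation $|A_u|^2=2|\mathring A_u|^2+2K_u+O(1)$ and \eqref{Q} give $X|A_u|^2\le8Q_u+2K_uX+CX$. Together with \eqref{divZ} this yields
\[
\mathcal I\le C\int|Z||\nabla\eta^2|+11\int\eta^2(K_uX+K_vY)+C\int_M(X+Y).
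\]
By \eqref{Z} and \eqref{Q}, $|Z|$ is at most $C(\sqrt{XQ_u}+X|A_u|+X)$ plus the same expression for $v$.

By the maximum principle, no regular level set $\Sigma$ has a closed component inside the ball. So with $\psi=\eta^2$ we have $\chi(\Sigma\cap\{\psi\ge t\})\le\#\Gamma_t$ for almost every $t>0$. Gauss--Bonnet and \eqref{curves} give $\int_\Sigma\eta^2K_u\le C\int_\Sigma(\eta|A_u|+1)$. Integrating over the level sets and applying Cauchy--Schwarz, we obtain $\mathcal I\le\frac12\mathcal I+C\int_M(X+Y)$.
\end{proof}

\section{PDE existence theory for $a<1$}\label{S:PDE}

For $a=0$ the quadratic terms cancel in the equation for $u-v$, and the proof in \cite{Hirsch} rests on this. For $a>0$ the two equations have different principal parts. We use a blow-up argument and the following Liouville theorem instead. Its proof adapts the use of convex functions of the unknowns for systems with quadratic growth, cf.\ \cite{Caffarelli}.

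We rely on two standard facts for $p\in(1,2]$. The first is the local $C^{1,\alpha}$ estimate for bounded solutions of $\div((|\nabla u|^2+\eps^2)^{(p-2)/2}\nabla u)=f\in L^\infty$. It holds up to a smooth boundary with constant Dirichlet data, uniformly in $\eps\in[0,1]$ \cite{Lieberman,Tolksdorf}. The second is the weak Harnack inequality for $p$-supersolutions, together with the Harnack inequality for non-negative solutions of $|\Delta_pu|\le C|\nabla u|^{p-1}$ \cite{Trudinger}.

\begin{lemma}\label{L:Liou}
Let $p\in(1,2]$, and let $u,v$ be bounded $C^1$ functions on $\R^3$ or on $\{x_3\ge0\}$ with
\[
0\le\Delta_pu\le C_0X^{p-1}Y,\qquad0\le\Delta_pv\le C_0Y^{p-1}X.
\]
On the half-space assume that along the boundary they both equal their infimum or both equal their supremum. Then $u$ and $v$ are constant.
\end{lemma}

\begin{proof}
Let $G=X+Y$ and $\Lambda=4C_0/(p-1)$. Put $U=e^{\Lambda(\sup u-u)}$, $V=e^{\Lambda(\sup v-v)}$ and $F=U+V\ge2$. With $\xi=|\nabla U|$ and $\xi'=|\nabla V|$, the field $\Xi=\xi^{p-2}\nabla U+\xi'^{\,p-2}\nabla V$ satisfies
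\begin{gather*}
\div\Xi\ge C_0X(4\xi^{p-1}-\xi'^{\,p-1})+C_0Y(4\xi'^{\,p-1}-\xi^{p-1}),\\
\langle\Xi,\nabla F\rangle\ge(\xi^{p-1}-\xi'^{\,p-1})(\xi-\xi')\ge0.
\end{gather*}
Where $\frac12\xi'\le\xi\le2\xi'$, the first right side is at least $cG^p$. Elsewhere it is at least $-CG^p$, and the second is at least $cG^p$. Hence $\div(e^{LF}\Xi)\ge cG^p$ for a large constant $L$. Test with $f\phi^p$, where $f=(F-t)_+$ and $\phi$ is a cutoff. Since $|\nabla F|\le CG$, Young's inequality gives
\begin{equation}\label{cacc}
\int f\phi^p|\nabla f|^p\le C\int f|\nabla\phi|^p.
\end{equation}
The constant depends only on $p$, $C_0$ and the oscillations of $u,v$, so it is invariant under dilations.

\emph{The whole space.} Fix $\delta>0$. The weak Harnack inequality for $\sup u-u$ and $\sup v-v$ shows that $\{F>2+\delta\}$ has density tending to $0$ in $B_R$ as $R\to\infty$. Rescale $B_R$ to $B_1$. Let $V_m$ be the volume of $\{F>2+2\delta-2^{-m}\delta\}$ in the ball of radius $\frac12+2^{-m-1}$. Sobolev's inequality for $f^{1+1/p}\phi$ and \eqref{cacc} give
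\[
V_{m+1}^{1-p/3}\le C\delta^{-p-1}2^{(2p+1)m}V_m.
\]
For large $R$ the number $V_0$ is small, so $V_m\to0$. Thus $F\le2+2\delta$ on $B_{R/2}$. It follows that $F\equiv2$.

\emph{The half-space, infimum on the boundary.} The extension of $u-\inf u$ by zero is a bounded $p$-subsolution on $\R^3$. By the weak Harnack inequality it tends to its supremum in density at infinity. So it vanishes, and the same holds for $v$.

\emph{The half-space, supremum on the boundary.} First, $G\le C/x_3$. Otherwise there are interior balls $B_{R_i}(y_i)$ with $R_iG(y_i)\to\infty$. Dilating at a maximum point of $(R_i-|x-y_i|)G(x)$ produces a non-constant solution on $\R^3$, which we have excluded.

Suppose that $\inf u<\sup u$. Take a minimizing sequence for $u$ and move its points to $(0,0,1)$ by similarities of the half-space. A subsequence of the transformed functions converges in $C^1_{\rm loc}(\{x_3>0\})$. The limit satisfies $|\Delta_pu|\le CX^{p-1}/x_3$ and attains its minimum, so it equals $\inf u$ by Harnack's inequality. Hence the limit of $f=F-2$ is bounded below by a positive constant. But $f=0$ on the boundary, so \eqref{cacc} holds for cutoffs $\phi$ which do not vanish there. Thus $f^{1+1/p}$ is bounded in $W^{1,p}(B_1\cap\{x_3>0\})$ and has zero trace on $\{x_3=0\}$. This passes to the limit, a contradiction. The same argument applies to $v$.
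\end{proof}

Put $z_u=(X^2+\eps^2)^{-a/2}\nabla u$ and $\lambda_u=|z_u|\le X^{p-1}$. The regularized system is equivalent to
\begin{equation}\label{divform}
\div z_u=h_u-P_u,\qquad\div z_v=h_v+P_v,
\end{equation}
where
\[
h_u=\frac{\lambda_uY}s\big(2(1+\gamma)+(1-a_u)(1-\gamma)\big),\qquad P_u=\lambda_u\big(\tr k-a_uk(\nu_u,\nu_u)\big),
\]
and $h_v,P_v$ are obtained by exchanging $u$ and $v$. Note that $0\le h_u\le4\lambda_uY/s$ and $|P_u|\le2|k|\lambda_u$.

\begin{proof}[Proof of Theorems \ref{T:PDE} and \ref{T:mono}]
Fix $a<1$. For $t\in[0,1]$, multiply the right side of \eqref{reg} by $t$, replace $s$ by $\max(s,s_-)$, and prescribe the boundary values $tc_\pm,td_\pm$. By the maximum principle, $C^2$ solutions satisfy $tc_-\le u\le tc_+$ and $td_-\le v\le td_+$.

We claim that $L=\max(X+Y)$ is bounded independently of $t$ and $\eps$. If not, rescale the metric by $L^2$ around a maximum point. This replaces $\eps$ and $|k|$ by $\eps/L$ and $|k|/L$, and the right sides of \eqref{divform} become bounded. By the $C^{1,\alpha}$ estimate, a subsequence converges in $C^1_{\rm loc}$, up to the boundary if there is one. The limit is a pair as in Lemma \ref{L:Liou} with $X+Y=1$ at some point, a contradiction. The $C^{1,\alpha}$ estimate now bounds $u,v$ in $C^{1,\alpha}(M)$, uniformly in $t$ and $\eps$.

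Fix $\eps$. Freeze the coefficients and the right side of \eqref{reg} at a given pair in $C^{1,\alpha}(M)^2$, and solve the two linear Dirichlet problems with data $c_\pm,d_\pm$. By Schauder theory this defines a compact continuous map $\mathcal T$ of $C^{1,\alpha}(M)^2$. We have just bounded the fixed points of $t\mathcal T$. By \cite[Theorem 11.3]{GT}, $\mathcal T$ has a fixed point. It satisfies $s\ge s_-$, so it is an $\eps$-solution.

As $\eps\to0$, a subsequence converges in $C^1(M)$ to a weak solution of \eqref{pform}. By Schauder estimates the convergence is smooth near points where $XY\ne0$ in the limit. Equation \eqref{reg} can be read as a uniformly elliptic linear equation for $u$ with bounded drift, uniformly in $\eps$. So Harnack's inequality and Hopf's barrier bound $\partial_nu$ and $\partial_nv$ from below on $\partial_\pm M$. This proves Theorem \ref{T:PDE}. Proposition \ref{P:mono} passes to the limit, which proves Theorem \ref{T:mono}.
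\end{proof}

\section{Weak spacetime IMCF}\label{S:weak}

We now prove Theorem \ref{T:weak}. Let $a_j\to1$ and $p_j=2-a_j$. Choose $\eps_j$-solutions with $\eps_j^{\,p_j-1}\le p_j-1$ which are $1/j$-close in $C^1$ to solutions from Theorem \ref{T:PDE}. In this section we drop the index $j$, denote limits by a bar, and pass to subsequences freely.

Put $G=X+Y$, $W=z_u+z_v$ and $\cR=(p-1)(1+G^p)$. The choice of $\eps$ gives $\lambda_u\ge X^{p-1}-(p-1)$ and $\lambda_u(1-a_u)\le(p-1)(1+X^{p-1})$. Also $t-t^p\le p-1$ for $t\ge0$. Hence
\begin{equation}\label{elem}
\lambda_uX\ge\max(X,X^p)-C\cR,\qquad0\le h_u-\tfrac2s\lambda_uY(1+\gamma)\le C\cR,\qquad\langle W,\nabla u\rangle\ge-C\cR.
\end{equation}
The last inequality uses $X(Y^{p-1}-X^{p-1})\le(p-1)Y^p$. Since $\lambda_u$ and $\lambda_v$ are the same increasing function of $X$ and $Y$,
\begin{equation}\label{Ws}
\langle W,\nabla s\rangle=(1+\gamma)(\lambda_uY+\lambda_vX)+(\lambda_u-\lambda_v)(X-Y)\ge\tfrac s2(h_u+h_v)-C\cR.
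\end{equation}

\subsection{Compactness and boundary values}
Let $\eta\ge0$ be Lipschitz and vanish on $\partial_-M$, and put $w=|\nabla\eta|+|k|\eta$. Test the sum of the equations \eqref{divform} with $(s^{-3}-s_+^{-3})\eta^p$. By \eqref{Ws},
\[
\int\eta^p(h_u+h_v)\le C\int\big((\eta G)^{p-1}w+\eta^p\cR\big).
\]
Now test the two equations with $(c_+-u)\eta^p$ and $(d_+-v)\eta^p$, and use \eqref{elem} and Young's inequality. For $p$ close to $1$ we obtain
\begin{equation}\label{energy}
\int\eta^pG^p\le C\int w^p+C(p-1)\int\eta^p,
\end{equation}
where $C$ depends only on $c_\pm,d_\pm$. If $\eta$ vanishes on $\partial_+M$ instead, then \eqref{energy} follows by testing with $(u-c_-)\eta^p$ and $(v-d_-)\eta^p$, because $h_u,h_v\ge0$.

So $\int_MG^p\le C$. Consequently $\cR\to0$ in $L^1$, and $(\lambda_u-1)_+\to0$ in every $L^q$, $q<\infty$. We may assume that $u\to\bar u\in BV(M)$ in every $L^q$, that $z_u\rightharpoonup z_+$ and $P_u\rightharpoonup P_+$ in every $L^q$, and that $h_u\rightharpoonup h_+\ge0$ as measures in the interior. The same holds for $v$. Then $|z_+|\le1$, $|P_+|\le2|k|$ and $\div z_+=h_+-P_+$.

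Let $d$ be the distance to $\partial_-M$. Take $\eta=\min(1,d/\delta)$ in \eqref{energy}, and extend $u,v$ by constants across $\partial_+M$. Lower semicontinuity of the total variation, followed by $\delta\to0$, gives the second part of \eqref{bc}.

For the first part let $n=\nabla d$, $\psi=(1-d/\delta)_+$, $f=u-c_-$ and $f'=v-d_-$. Write $o(1)$ for terms which vanish as $j\to\infty$ and then $\delta\to0$. Integrating $\psi\div(fz_u-fn)$ gives
\[
\int\psi(\lambda_uX-\partial_nu)+\int\psi fh_u+\frac1\delta\int_{\{d<\delta\}}f\,(1-\langle z_u,n\rangle)=o(1).
\]
Each integrand is non-negative up to an error which tends to $0$ in $L^1$ as $j\to\infty$. So each is $o(1)$ in $L^1$, and the same holds for $v$. Therefore
\[
\int\psi\div(ff'W)=\frac1\delta\int_{\{d<\delta\}}ff'\langle W,n\rangle=2\int_{\partial_-M}\bar f\bar f'+o(1).
\]
On the other hand $f\langle z_u,\nabla v\rangle\le\frac s2fh_u$, and likewise with $u$ and $v$ exchanged. Expanding the divergence gives
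\[
\int\psi\div(ff'W)\le\int\psi(f'\partial_nu+f\partial_nv)+o(1)=\int_{\partial_-M}\bar f\bar f'+o(1).
\]
Hence $\bar f\bar f'=0$ on $\partial_-M$, which completes the proof of \eqref{bc}.

\subsection{Strict convergence}
Fix $\sigma\in\R$ and let $\Phi=-(\sigma-u)_+s^{-3}$. By \eqref{elem} and \eqref{Ws},
\[
\div(\Phi W)\ge(\sigma-u)_+\big(\tfrac12s^{-3}h_u-C(\lambda_u+\lambda_v)\big)-C\cR.
\]
In the sense of measures, it follows that
\[
\lim\,(\sigma-u)_+h_u\le C\div\big(\bar\Phi(z_++z_-)\big)+C(\sigma-\bar u)_+dV.
\]
On the set $\{\bar u^-\ge\sigma\}$ the function $\bar\Phi$ has approximate limit $0$. So $|D\bar\Phi|$ does not charge this set \cite[Proposition 3.92]{AFP}, and by \eqref{pairing} neither does the right side. Taking all rational $\sigma$, we conclude that $\lim uh_u\ge\bar u^-h_+$. Since $\lambda_uX=\div(uz_u)-uh_u+uP_u$, we obtain
\[
|D\bar u|\le\lim X\le\lim\lambda_uX\le\div(\bar uz_+)-\bar u^-\div z_+=(z_+,D\bar u)\le|D\bar u|.
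\]
Thus equality holds throughout. In particular $X\,dV\rightharpoonup|D\bar u|$, that is, the convergence is locally strict, and $\lambda_uX-X\to0$ in $L^1_{\rm loc}$. Moreover
\begin{equation}\label{excess}
(\lambda_u-1)_+Y\le(\lambda_u-1)_+X+(\lambda_v-1)_+Y\to0\quad\text{in }L^1_{\rm loc}.
\end{equation}
So $h_+\le C|D\bar v|$, and (W1) is proved.

By Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}, the identity $\int X\div^\top\!\xi=\int H\langle\xi,\nabla u\rangle$ passes to the limit. Here we use the bound on $\int XH^2$ from Proposition \ref{P:curv}. It shows that the level sets of $\bar u$ have weak mean curvature in $L^2_{\rm loc}(|D\bar u|)$, and that $\theta_+X$ and $\theta_+\nabla u$ converge to $\bar\theta_+|D\bar u|$ and $\bar\theta_+D\bar u$. As $(1-a_u)X\le(p-1)X+\eps$, inequality \eqref{Q} gives
\begin{equation}\label{E}
E_u=\theta_+X-2N/s\to0\quad\text{in }L^1_{\rm loc},
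\end{equation}
and likewise for $v$. Finally, $N|\nu_u+\nu_v|$ is bounded in $L^{3/2}_{\rm loc}$, because $(N|\nu_u+\nu_v|)^{3/2}\le CN^2(X^{-1}+Y^{-1})$. This proves (W3).

\begin{lemma}\label{L:unif}
The convergence $u\to\bar u$ is locally uniform on every open interior set where $\bar u$ is continuous.
\end{lemma}

\begin{proof}
Suppose that $u(x_j)\ge\sigma_0+3\delta$, where $x_j\to x_0$ and $\sigma_0=\bar u(x_0)$. Choose a small ball $B=B_{2\varrho}(x_0)$ with $|D\bar u|(\partial B)=0$ on which $|\bar u-\sigma_0|<\delta/2$. By the maximum principle, $u\ge\sigma_0+3\delta$ somewhere on each sphere $\partial B_t(x_0)$ with $\varrho<t<2\varrho$. By $L^1$ convergence, $u<\sigma_0+\delta$ somewhere on at least half of these spheres. Every level set between $\sigma_0+\delta$ and $\sigma_0+2\delta$ meets those spheres. Applying \eqref{curves} to the distance from $x_0$ and integrating over the levels gives
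\[
\delta\le C(\varrho)\int_{B\cap\{u>\sigma_0+\delta\}}X(1+|A_u|).
\]
The functions $\min(u,\sigma_0+\delta)$ also converge to $\bar u$ on $B$. So lower semicontinuity and strict convergence force $\int_{B\cap\{u>\sigma_0+\delta\}}X\to0$. This contradicts the bound on $\int X|A_u|^2$. The lower bound for $u$ is proved in the same way.
\end{proof}

\subsection{The equation}
We prove (W2). By (W1), $z_+=\nabla\bar u/|\nabla\bar u|$ almost everywhere on $\{\nabla\bar u\ne0\}$. On this set $z_u$ converges strongly, because $|z_+|=1$ and $(\lambda_u-1)_+\to0$. So $P_+=\tr k-k(z_+,z_+)$ there. It remains to compute the density of $h_+$. The difficulty is that $Y$ might concentrate on small sets where $\lambda_u$ is not close to $1$.

Let $x_0$ be a point with $\nabla\bar u(x_0)=X_0e\neq0$ and $\nabla\bar v(x_0)=Y_0e'$, where $e,e'$ are unit vectors. We may assume that $\bar u,\bar v$ are differentiable at $x_0$ in the $L^1$ sense. We may also assume that $x_0$ is a Lebesgue point of $z_+$ and of all the limit measures above, including those of the integrands in Proposition \ref{P:curv}. Rescale distances, $u-\bar u(x_0)$ and $v-\bar v(x_0)$ by a common factor which tends to infinity sufficiently slowly with $j$. This does not change $X,Y,N$ or $\lambda_u$, and we keep the letters $s$ and $h_u$ for the unscaled functions. In normal coordinates the metrics converge smoothly to the Euclidean one, and locally on $\R^3$:
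\begin{enumerate}
\item[(a)] $u$ and $v$ converge strictly to the linear functions $\ell,\ell'$ with gradients $X_0e,Y_0e'$. In particular $X|\nu_u-e|\to0$ and $Y|\nu_v-e'|\to0$ in $L^1$.
\item[(b)] $z_u\rightharpoonup e$, and $h_u$ converges weakly to the density of $h_+$ at $x_0$.
\item[(c)] $\cR$, $(\lambda_u-1)_+(1+Y)$, $\div z_u$, $X|A_u|^2$, $Y|A_v|^2$ and $Y|\nabla^\top\log(sY)|^2$ tend to $0$ in $L^1$, and $N^2(X^{-1}+Y^{-1})$ is bounded in $L^1$.
\end{enumerate}
By (b) and (c), $\lambda_u\to1$ in measure. The proof of Lemma \ref{L:unif} shows that $u\to\ell$ and $v\to\ell'$ locally uniformly. Hence $s\to\bar s(x_0)$ locally uniformly, and an integration by parts gives $\langle z_u,\nabla v\rangle\rightharpoonup Y_0\langle e,e'\rangle$. By \eqref{elem} it suffices to show that
\begin{equation}\label{goal}
\lambda_uY\rightharpoonup Y_0 .
\end{equation}
The upper bound follows from (a) and (c). If $Y_0=0$ or $e'=\pm e$, the lower bound follows from $\lambda_uY\ge|\langle z_u,\nabla v\rangle|$. In the remaining case \eqref{goal} is a consequence of the next lemma, since $\lambda_u\to1$ in measure.

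\begin{lemma}
If $Y_0>0$ and $e'\ne\pm e$, then the rescaled functions $Y$ are locally equi-integrable.
\end{lemma}

\begin{proof}
Fix a test function $\psi\ge0$ and a large number $L$. Let $b=\min(1,(\log(sY/L))_+)$. We show that $\limsup\int\psi bY\le C/L$ with $C$ independent of $L$.

\emph{Step 1: $\int\psi bN\le C/L+o(1)$.} Where $\nu_u$ and $\nu_v$ are close to $e$ and $e'$, the number $1+\gamma$ is bounded below. There we have $bN\le CL^{-1}N^2/X$. The set where $\nu_u$ is not close to $e$ contributes $o(1)$, by (a) and the inequality $\int N\le(\int N^2/X)^{1/2}(\int X)^{1/2}$ on that set. The same holds for $\nu_v$.

\emph{Step 2: $b$ is nearly constant on the level sets of $v$.} Take a cylinder with axis $e'$ which contains the support of $\psi$. We choose it so long that the level sets of $v$ which meet this support avoid its two ends. Such a regular level set $\Sigma_t$ projects with degree one to the base disc. Let $\phi_t$ be the sum of the values of $b$ over the preimages of a point, counted with the sign of the projection. By Stokes' theorem the total variation of $\phi_t$ is at most $C\int_{\Sigma_t}|\nabla^\top b|$. The part of $\Sigma_t$ on which the projection is not one-to-one has area at most $C\int_{\Sigma_t}|\nu_v-e'|$. So Poincar\'e's inequality on the disc gives a number $\beta(t)\in[0,1]$ with
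\[
\int_{\Sigma_t}|b-\beta(t)|\le C\int_{\Sigma_t}\big(|\nabla^\top b|+|\nu_v-e'|\big).
\]
Integrate in $t$. By (a) and (c), $\int\psi|b-\beta(v)|Y\to0$, and we may take $\beta=\beta_j$ smooth. Cauchy--Schwarz and (c) then give $\int\psi|b-\beta(v)|N\to0$.

\emph{Step 3: $\int\psi\beta(v)Y\le C\int\psi\beta(v)N+o(1)$.} Let $\omega$ be the constant one-form dual to $e\times e'$, and let $\Omega=\psi\,\beta(v)\,du\wedge dv\wedge\omega$. Choose a smooth function $\Psi$ of the unit normal, in coordinates, with $\Psi(e)=1$ and $\Psi(-e')=0$. We claim that
\begin{equation}\label{three}
\int\Omega=X_0|e\times e'|^2\int\psi\beta(v)Y+o(1),\qquad\int\Psi(-\nu_v)\,\Omega\to0,\qquad\int(\Psi(\nu_u)-1)\,\Omega\to0.
\end{equation}
For the first two statements write $du=d\ell+d(u-\ell)$. The terms with $d\ell$ are evaluated by (a). In the other terms we integrate by parts. They tend to zero because $u-\ell\to0$ uniformly and the exterior derivative of $\Psi(-\nu_v)\beta(v)\,dv$ is bounded by $CY(1+|A_v|)$.

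For the third statement write $\beta(v)\,dv=d\zeta$, where $\zeta=\int_0^v\beta$. Along a subsequence $\zeta$ converges uniformly to a Lipschitz function $\bar\zeta$ of $\ell'$. The term with $d\bar\zeta$ is at most $C\int\psi X|\nu_u-e|$. In the term with $d(\zeta-\bar\zeta)$ we integrate by parts, using $|d(\Psi(\nu_u)\,du)|\le CX(1+|A_u|)$. This proves \eqref{three}.

It follows that $\int\Omega=\int(\Psi(\nu_u)-\Psi(-\nu_v))\,\Omega+o(1)$. Step 3 follows, since
\[
|\Psi(\nu_u)-\Psi(-\nu_v)|\,|du\wedge dv|\le CXY|\nu_u+\nu_v|^2=2CN.
\]

Combining the three steps gives $\int\psi bY\le C\int\psi bN+o(1)\le C/L+o(1)$.
\end{proof}

This proves (W2). Hence $(\bar u,\bar v)$ is a weak spacetime IMCF.

\subsection{Monotonicity}
Let $D$ be as in Theorem \ref{T:weak}, and let $\sigma_i$ be the value of $\bar u$ on $S_i$. Near $\partial D$ the limit solves \eqref{imcf} classically, and the convergence is uniform by Lemma \ref{L:unif}. The maximum principle gives $\sigma_1<\sigma_2$. Let $d$ now be the distance to $\partial D$ in $D$. Put $\psi=\varphi(d/\delta)$ on $D$ and $\psi=0$ elsewhere, where $\varphi$ increases from $0$ to $1$ on $[\frac12,1]$. By \eqref{divZ},
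\begin{equation}\label{last}
\int\psi\mathcal M\le-\int\langle Z,\nabla\psi\rangle+\int\psi(K_uX+K_vY).
\end{equation}
We let $j\to\infty$ and then $\delta\to0$. By strict convergence, the left side tends to the integral in \eqref{mono}.

For the first term on the right we use the second line of \eqref{Z}. The terms $E_u,E_v$ disappear by \eqref{E}. Next,
\[
\Big(\int|\langle\Pi_u,\nabla\psi\rangle|\Big)^2\le\int_DQ_u\cdot\int X|\nabla^\top\psi|^2 .
\]
The last integral converges to a limit of size $O(\delta)$, because the normals of the level sets of $\bar u$ equal $\pm\nabla d+O(\delta)$ on the support of $\nabla\psi$. The terms $\theta_+\nabla u$ and $\theta_-\nabla v$ converge weakly. On $S_i$, equation \eqref{imcf} gives $|\nabla\bar u|=\bar s\bar\theta_-/4$ and $|\nabla\bar v|=\bar s\bar\theta_+/4$. Hence the first term tends to $\frac14(\int_{S_1}-\int_{S_2})\bar s\,\bar\theta_+\bar\theta_-$.

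For the second term let $I=(\sigma_1+C_1\delta,\sigma_2-C_1\delta)$. By uniform convergence and the maximum principle, there are constants $C_1,C_2$ such that for small $\delta$ and large $j$ we have $u\notin I$ on $\{d\le\delta\}$ and $u\in I$ on $\{d\ge C_2\delta\}$. By Lemma \ref{L:top}, the regular level sets in $D$ with values in $I$ have Euler characteristic at most $2$. Thus
\[
\int\psi K_uX\le4\pi(\sigma_2-\sigma_1)+C\int_{\{\delta/2\le d\le C_2\delta\}}X(1+|A_u|^2).
\]
By Proposition \ref{P:curv}, the last integrand converges to a finite measure on $D$. The sets $\{0<d\le C_2\delta\}$ decrease to the empty set, so the last integral disappears in the limit. The same holds for $v$. Hence the right side of \eqref{last} is in the limit at most
\[
4\pi\big(\bar s|_{S_2}-\bar s|_{S_1}\big)-\frac14\Big(\int_{S_2}-\int_{S_1}\Big)\bar s\,\bar\theta_+\bar\theta_-=16\pi\big(\m(S_2)-\m(S_1)\big).
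\]
This completes the proof of Theorem \ref{T:weak}, and with it the proof of Theorem \ref{T:intro}. \qed

\end{document}
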